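\documentclass[aps,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\V}{\mathcal V}
\newcommand{\Res}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{A complete testbed for numerical relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical relativity codes are commonly validated on the Apples with Apples testbeds. A code can implement the wrong equations and still reproduce all of these tests; one transposed pair of indices is enough. We construct a testbed for which this cannot happen. It is a closed form vacuum metric with periodic boundary conditions, namely an unpolarized Gowdy wave in coordinates distorted by gauge waves. We prove that every algebraic relation among its components and their first and second derivatives, valid on any open piece of the initial slice, holds for all vacuum metrics. A code of ADM, BSSN, Z4 or generalized harmonic type which passes this one test is therefore consistent with Einstein's equations on every vacuum spacetime, in the gauge it uses. If the parameters of the test are drawn at random, any real analytic error is detected with probability one. We also show that no finite suite of one- and two-dimensional tests is complete, and that no spacetime with a Killing vector is complete at the level of third derivatives.
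\end{abstract}

\maketitle

\section{Introduction}

The waveforms used in gravitational wave astronomy come from codes whose right-hand sides, written out in components, contain thousands of terms. Confidence that these terms are correct rests in large part on comparison with exact solutions. Alcubierre {\it et al.}~\cite{AwA1} standardized this practice with the four Apples with Apples (AwA) tests, and Babiuc {\it et al.}~\cite{AwA2} revised them and added a fifth. The suite is still in regular use~\cite{Daverio,Carretero}. Its designers made no claim that it was exhaustive or minimal.

We ask what can be concluded when a code passes a test. Convergence to one exact solution shows that this particular metric solves the code's equations. One would like to conclude that every vacuum metric does. We call a test {\em complete} if that inference is valid for all codes in a natural class, defined in Section~\ref{sec:design}. No AwA test is complete, and neither is the suite as a whole.

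Our main result is an explicit complete test. It has the following features.
\begin{enumerate}
\item {\em Same setting}: It is a vacuum spacetime on the 3-torus, given by elementary and Bessel functions. It needs no boundary treatment, elliptic solver or matter source.
\item {\em No list of suspected errors}: The same metric detects every algebraic error which depends on at most two derivatives of the metric, whatever its degree or tensor structure.
\item {\em Short runs}: An arbitrarily small piece of the initial slice is already complete. For this reason the test also applies to codes with a built-in gauge.
\end{enumerate}
The subject here is consistency. Stability is a separate matter, for which the AwA tests remain necessary. All results are analytic, and no simulations are reported.

Section~\ref{sec:current} reviews present practice and exhibits an error that it misses. Section~\ref{sec:design} defines completeness and derives the conditions which guide the design. Section~\ref{sec:spec} specifies the test and states the theorems, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:disc} discusses their scope.

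Our signature is $(-,+,+,+)$. The 3-metric, extrinsic curvature, lapse and shift are $h_{ij}$, $K_{ij}$, $\alpha$ and $\beta^i$. Grid coordinates are $X^\mu$, with $X^0$ the time. The Weyl scalars are $\Psi_0,\dots,\Psi_4$, and $\I,\J$ are the usual complex quadratic and cubic Weyl invariants, normalized so that $\I^3=27\J^2$ in the algebraically special case~\cite{Stephani}.

\section{Current methodology}
\label{sec:current}

Table~\ref{tab} lists the customary vacuum tests. Each obeys a relation which does not follow from Einstein's equations, so an error proportional to that relation is invisible to it.

\begin{table}[htbp]
\begin{tabular}{|l|l|}
\hline
Test & Additional relation\\ \hline
Gauge wave, shifted gauge wave & $\I=\J=0$\\
Linearized wave, polarized Gowdy, Kasner & $\Im\I=0$\\
Nonrotating Brill waves, Misner black holes & $\Im\I=0$\\
Schwarzschild, Kerr & $\I^3=27\J^2$\\
Any 1D or 2D test & $v^k\partial_k g_{\mu\nu}=0$ for a constant $v^k\neq0$\\ \hline
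\end{tabular}
\caption{Relations satisfied by the customary tests; see Proposition~\ref{prop:inc}.}
\label{tab}
\end{table}

Such errors need not be contrived. The ADM equation for $K_{ij}$ contains the term $-2\alpha K_{ik}M_{kj}$, where $M=h^{-1}K$ is stored as an array. Suppose that a programmer writes $M_{jk}$ for $M_{kj}$. In matrix notation the right-hand side changes by
\begin{equation}
2\alpha\,\bigl(K\,[h^{-1},K]\bigr)_{ij},\qquad i\le j. \label{bug}
\end{equation}
This is a real error. The constant data $h={\rm diag}(1,2,1)$, $K_{ij}=v_iv_j$ with $v=(1,1,0)$ satisfy the constraints, and the $11$ component of (\ref{bug}) is $-\alpha$.

In every AwA wave test, aligned or diagonal, a constant rotation diagonalizes both $h$ and $K$. Hence (\ref{bug}) vanishes identically. It also leaves unchanged the principal part and the linearization about Minkowski space, which are what the robust stability test probes. The same transposition in the term $\tilde A_{ik}\tilde A^k{}_j$ of BSSN or Z4c escapes detection for the same reasons.

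There are several ways of exercising more terms. Exact solutions can be written in unusual coordinates, as in the gauge wave test itself and in~\cite{Vulcanov}. Two codes can be compared on random data~\cite{Ruchlin}, provided that one of them is trusted. The method of manufactured solutions~\cite{Roache} makes an arbitrary field exact by adding source terms to the equations. We know of no vacuum solution that has been shown to detect all errors.

The closest theoretical work concerns the identification of a differential equation from one of its solutions. Scholl {\it et al.}~\cite{Scholl} showed that an algebraic equation is determined by a solution exactly when the arguments of its right-hand side are algebraically independent along that solution. Our definition adapts their criterion to a constrained system. Boull\'e {\it et al.}~\cite{Boulle} proved, for a finite dictionary of analytic terms, that almost every input identifies the coefficients if some input does. Neither paper treats Einstein's equations. The difficulty there is to find a suitable solution at all, since the constraints prevent the data from being chosen freely and the available closed form cosmologies have symmetries.

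\section{Design of a complete test}
\label{sec:design}

The 2-jet $j^2g$ of a metric at a point is the list of the $150$ numbers $g_{\mu\nu}$, $\partial_\rho g_{\mu\nu}$, $\partial_\rho\partial_\sigma g_{\mu\nu}$. Let $\V$ be the set of 2-jets of Lorentzian metrics for which $X^0={\rm const}$ is spacelike and $R_{\mu\nu}=0$. For given $g$ and $\partial g$, the vacuum equations are ten independent affine conditions on $\partial\partial g$. Thus $\V$ is an affine bundle over the connected space of values of $(\alpha,\beta^i,h_{ij},\partial g)$. It is a connected analytic manifold of dimension $140$.

A real analytic function $\Res$ on $\V$ is {\em algebraic} if $\sum_iP_i\Res^i=0$ for some polynomials $P_i$ in the jet, not all zero on $\V$. Examples are polynomials in the jet, $g^{\mu\nu}$, $\alpha^{\pm1}$ and rational powers of $\det h$.

Consider a code whose continuum limit is
\begin{equation}
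\partial_0U=F(U,\partial_iU,\partial_i\partial_jU,H), \label{code}
\end{equation}
where $H$ stands for any gauge source functions and their derivatives. A metric $g$ determines the variables $U[g]$ and the sources $H[g]$, and hence the {\em residual} $\Res=\partial_0U[g]-F$. We call the code {\em algebraic} if each component of the residual is an algebraic function of $j^2g\in\V$, and {\em consistent} if the residual vanishes on $\V$. The ADM, BSSN, Z4 and generalized harmonic systems and their first order reductions are algebraic. They remain so after any change of coefficients, signs or indices, and after terms of the same kind are added or deleted.

Built-in gauge conditions fit into the same framework. A 2-jet is equivalent to the list of $h_{ij}$, $\partial_kh_{ij}$, $\partial_k\partial_lh_{ij}$, $K_{ij}$, $\partial_\mu K_{ij}$ and the 2-jets of $\alpha$ and $\beta^i$. In these variables the vacuum equations contain no time derivative of the lapse or shift. Harmonic coordinates, $1+\log$ slicing, a frozen shift and the Gamma-driver all prescribe some of these time derivatives as algebraic functions of the remaining entries. Replacing them by their prescribed values is an algebraic map of $\V$ into itself, which fixes the jets that obey the gauge conditions. For such a code we evaluate the residual after this replacement. It is again a function on $\V$, and consistency means that every vacuum metric in that gauge solves (\ref{code}).

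We call a vacuum metric {\em complete} on a set $O$ if the only algebraic function on $\V$ which vanishes at $j^2g(p)$ for all $p\in O$ is zero. A suite is complete if no nonzero algebraic function vanishes on all its members.

\begin{lemma}\label{lem:poly}
A metric is complete on $O$ if every polynomial which vanishes on $j^2g(O)$ vanishes on $\V$.
\end{lemma}
\begin{pf}
The analytic functions on a connected manifold form an integral domain. If $\Res\not\equiv0$ is algebraic, we may therefore cancel a power of $\Res$ from its defining equation and assume that $P_0\not\equiv0$ on $\V$. Then $P_0$ vanishes wherever $\Res$ does.
\end{pf}

\begin{proposition}\label{prop:inc}
(a) A finite suite is complete only if one of its members is.
(b) A test which is invariant under translation in some grid direction is incomplete.
(c) A spacetime which is algebraically special, or has a non-null hypersurface orthogonal Killing vector, is incomplete in every coordinate system.
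\end{proposition}
\begin{pf}
For (a), multiply together nonzero functions which vanish on the individual members. For (b), use $v^k\partial_kg_{11}$. In (c) either $\I^3=27\J^2$, or each point is fixed by a local reflection isometry, which reverses orientation and forces $\Im\I=0$. Neither relation holds on all of $\V$, where $(\I,\J)$ takes every value in $\mathbb C^2$.
\end{pf}

Adding further symmetric tests to a suite therefore cannot make it complete. A complete test must use a three-dimensional grid, and cannot be obtained by distorting the coordinates of any entry in Table~\ref{tab} to which (c) applies.

The proposition does not forbid Killing vectors, however, and a dimension count suggests how to proceed. The $140$ dimensions of $\V$ consist of the $136$ derivatives of orders one to three of a coordinate transformation, and the four real invariants contained in $\I$ and $\J$. We take the invariants from a Gowdy wave with both polarizations. Its curvature is constant on each symmetry orbit. We then choose a coordinate transformation whose derivatives are algebraically independent {\em along each generic orbit}, so that the two requirements can be checked separately.

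\section{Test case specification}
\label{sec:spec}

\subsection{Unpolarized Gowdy wave}

Let $x,y,z$ have period $2\pi$ and let $t>0$. The background is
\begin{equation}
g_0=f^{-1}\bigl[e^{2\gamma}(-dt^2+dz^2)+t^2dy^2\bigr]+f\,(dx+Q\,dy)^2, \label{g0}
\end{equation}
where, with $Z_n=AJ_n(t)+BY_n(t)$,
\begin{align}
f&=1/\cosh2\psi, & \psi&=\psi_0+Z_0\cos z,\nonumber\\
Q&=-2tZ_1\sin z, & \gamma&=\gamma_0+\tfrac12t^2(Z_0^2+Z_1^2)-tZ_0Z_1\cos^2z. \label{fields}
\end{align}
The standard values of the constants are $A=\frac12$ and $B=\psi_0=\gamma_0=0$. This is the cosmological counterpart of Halilsoy's standing wave~\cite{Halilsoy,Glod}, and is not new.

To check it, let subscripts $\pm$ on $\psi,\chi,Q,\gamma$ denote $\partial_\pm=\partial_t\pm\partial_z$, and put $\chi=\frac12\ln f$ and $\Omega=\tanh2\psi$. The vacuum equations for (\ref{g0}) are~\cite{Stephani}
\begin{gather}
\chi_{tt}+\frac{\chi_t}{t}-\chi_{zz}=\frac{f^2}{2t^2}(Q_t^2-Q_z^2),\qquad
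Q_{tt}-\frac{Q_t}{t}-Q_{zz}=4(\chi_zQ_z-\chi_tQ_t),\nonumber\\
\gamma_\pm=t\chi_\pm^2+\frac{f^2}{4t}Q_\pm^2 .
\end{gather}
From $Z_0'=-Z_1$ and $(tZ_1)'=tZ_0$ we find
\begin{equation}
\psi_{tt}+\psi_t/t-\psi_{zz}=0,\qquad \chi_\pm=-\Omega\psi_\pm,\qquad Q_\pm=\pm2t\psi_\pm,\qquad\gamma_\pm=t\psi_\pm^2. \label{first}
\end{equation}
The vacuum equations follow, since $d\Omega/d\psi=2f^2$ and $f^2+\Omega^2=1$.

\subsection{Coordinates}

Put $t=e^{-\tau}$, so that the evolution runs in the collapsing direction. Let $k=(k_0,k_1,k_2,k_3)$ range over the $35$ quadruples of nonnegative integers with sum at most $3$. Number the pairs $(\mu,k)$, $\mu=0,\dots,3$, lexicographically by $n=1,\dots,140$, and define
\begin{equation}
\omega_n=k_0-1+2^{n/141},\qquad
\theta_n=\omega_n(X^0+\sin X^1)+k_1X^1+k_2X^2+k_3X^3+\delta_n. \label{theta}
\end{equation}
The phases $\delta_n$ are arbitrary; for definiteness take $\delta_n=n$. The $\omega_n$ are linearly independent over $\mathbb Q$, because $x^{141}-2$ is irreducible. The test metric is the pullback
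\begin{equation}
g_*=\phi^*g_0,\qquad (\tau,x,y,z)^\mu=\phi^\mu(X)=X^\mu+\epsilon\,\xi^\mu,\qquad
\xi^\mu=\sum_k\cos\theta_{n(\mu,k)},\qquad\epsilon=10^{-3}. \label{gstar}
\end{equation}

We verify that these coordinates are admissible for the standard constants. Since $\sum_kk_i=21$ and $k_0<\omega_n<k_0+1$, the four partial derivatives of $\xi^\mu$ are bounded by $56,77,21,21$. The gradient of each $\epsilon\xi^\mu$ thus has Euclidean length below $0.1$. Hence $\|D\phi-1\|<0.2$, and $\phi$ is a diffeomorphism of $\mathbb R\times T^3$.

For $X^0\ge0$ we have $t\le e^{0.035}<1.04$. There the bounds $J_0^2+J_1^2\le1$ and $0\le J_0J_1\le J_1\le t/2$ give
\[
f^2\ge0.4,\qquad Q^2\le0.28\,t^2,\qquad 0.75\le e^{2\gamma}\le1.33 .
\]
A Euclidean unit vector tangent to a slice $X^0={\rm const}$ is mapped by $D\phi$ to a vector $v$ with $|v^\tau|\le0.1$, whose spatial part has length at least $0.8$. Using $(v^x+Qv^y)^2\ge\frac12(v^x)^2-Q^2(v^y)^2$ we obtain
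\begin{equation}
f\,g_0(v,v)\ge0.2(v^x)^2+0.88\,t^2(v^y)^2+0.75(v^z)^2-0.0133\,t^2\ge(0.18\cdot0.64-0.0133)\,t^2>0 .
\end{equation}
So every slice with $X^0\ge0$ is spacelike.

\subsection{Running the test}

The setup is as follows.
\begin{itemize}
\item Domain: $X^i\in[-\pi,\pi]$, periodic. A constant rescaling to the unit cube does not affect completeness.
\item Grid: spacing $\Delta=2\pi/(50\rho)$ in all three directions, with $\rho=1,2,4,\dots$, and a time step within the CFL limit of the code.
\item Initial data: $h_{ij}$, $K_{ij}$, $\alpha$, $\beta^i$ and any further code variables, taken from $g_*$ at $X^0=0$ and adjusted to the built-in gauge if there is one.
\item Output: the maximum norm of the error in every evolved variable.
\end{itemize}

A code which accepts gauge source functions takes them from $g_*$. It {\em passes} if, on some interval $0\le X^0\le T$, its semi-discrete solution and the difference quotients entering $F$ converge uniformly to those of $g_*$, while the artificial dissipation term tends to zero. For standard stencils and Kreiss-Oliger dissipation, an error $o(\Delta^2)$ in the maximum norm implies this.

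A code with a built-in gauge {\em passes} if its discrete right-hand side on the initial data converges to the exact value of $\partial_0U$. That value is available in closed form, from $j^2g_*$ and the replacement described in Section~\ref{sec:design}. In particular, the reference values of $\partial_0h_{ij}$ and $\partial_0K_{ij}$ are those of $g_*$ in every gauge.

\begin{theorem}\label{thm:main}
For the standard constants and any phases, $g_*$ is complete on every nonempty open subset of the slice $X^0=0$.
\end{theorem}

\begin{corollary}
An algebraic code which passes the test is consistent.
\end{corollary}
\begin{pf}
With gauge sources, integrate the semi-discrete equations in time and let $\Delta\to0$. This shows that $U[g_*]$ satisfies the integrated form of (\ref{code}) on $[0,T]$, so the residual vanishes at $X^0=0$. With a built-in gauge, this vanishing is the pass criterion itself. Now apply Theorem~\ref{thm:main} to each component of the residual.
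\end{pf}

Some codes are not algebraic, for example those using a gauge condition with logarithms. They are covered by choosing the parameters at random. Let $\mathcal P\subset\mathbb R^{144}$ be a ball about the standard values of $(A,B,\psi_0,\gamma_0,\delta_n)$, small enough that the initial slice remains spacelike.

\begin{theorem}\label{thm:random}
Let $\Res\not\equiv0$ be any real analytic function on $\V$. For almost every point of $\mathcal P$, the function $\Res(j^2g_*)$ is not identically zero on the slice $X^0=0$.
\end{theorem}

\section{Completeness of the testbed}
\label{sec:proof}

We use two results from transcendence theory.
\begin{itemize}
\item Siegel~\cite{Siegel}: the functions $t$, $J_0(t)$ and $J_1(t)=-J_0'(t)$ are algebraically independent over $\mathbb C$.
\item Ax~\cite[Theorem 3]{Ax}: let $y_1,\dots,y_M$ be complex valued analytic functions on a connected open subset of $\mathbb R^d$, with no nontrivial rational linear combination constant. If their Jacobian matrix has generic rank $r$, then $\mathbb C(y_1,\dots,y_M,e^{y_1},\dots,e^{y_M})$ has transcendence degree at least $M+r$ over $\mathbb C$.
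\end{itemize}

\subsection{The curvature}

We first compute the Weyl scalars of (\ref{g0}), as is done for colliding plane waves~\cite{Griffiths}. Put
\begin{equation}
w=e^{-2\Lambda}=fe^{-2\gamma},\qquad
\zeta=-\Omega+if=\frac{1+ie^{2\psi}}{1-ie^{2\psi}},\qquad\frac{d\zeta}{d\psi}=\zeta^2-1 .
\end{equation}
Note that $\zeta$ lies on the upper half of the unit circle.

Let $G$ be the metric of the flat $(x,y)$ orbits, with orthonormal frame $e_1=f^{-1/2}\partial_x$, $e_2=f^{1/2}t^{-1}(\partial_y-Q\partial_x)$. In this frame the shape operators $S_\pm=\frac12G^{-1}\partial_\pm G$ are
\begin{equation}
S_\pm=\frac1{2t}\,{\bf 1}+\begin{pmatrix}\Re s_\pm&\Im s_\pm\\ \Im s_\pm&-\Re s_\pm\end{pmatrix},\qquad
s_\pm=\chi_\pm-\frac1{2t}+\frac{ifQ_\pm}{2t}.
\end{equation}
By (\ref{first}), $s_+=\zeta\psi_+-1/(2t)$ and $\bar s_-=\zeta\psi_--1/(2t)$.

Use the null tetrad formed from $e^{-\Lambda}\partial_\pm/\sqrt2$ and $(e_1\pm ie_2)/\sqrt2$. The isometry $(x,y)\to(-x,-y)$ gives $\Psi_1=\Psi_3=0$. The Gauss and Ricci equations of the orbits give the frame components $R_{1212}$ and $R_{0312}$, up to sign, as the real and imaginary parts of $w\Sigma_0$, where
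\begin{equation}
\Sigma_0=\frac1{4t^2}-s_+\bar s_-=\zeta\,\frac{\psi_t}{t}-\zeta^2\psi_+\psi_- .
\end{equation}

The tidal operator along $\partial_\pm$ is, up to sign, $\nabla_\pm S_\pm+S_\pm^2-2(\partial_\pm\Lambda)S_\pm$. The last term arises because $\partial_\pm$ is not affinely parametrized. The frame rotates at the rate $\Im s_\pm$ relative to parallel transport. The trace-free part of the operator is therefore represented by
\[
\Sigma_\pm=\partial_\pm s_\pm+\bigl(2i\,\Im s_\pm+t^{-1}-2\partial_\pm\Lambda\bigr)s_\pm .
\]
Inserting $\partial_\pm\Lambda=t\psi_\pm^2+\Omega\psi_\pm$ yields
\begin{equation}
\Sigma_+=\zeta(\psi_{++}-2t\psi_+^3)+3\zeta^2\psi_+^2,\qquad
\bar\Sigma_-=\zeta(\psi_{--}-2t\psi_-^3)+3\zeta^2\psi_-^2 .
\end{equation}
Thus the pair $q=(\Psi_2,\Psi_0\Psi_4)$ is given by
\begin{equation}
2\Psi_2=w\Sigma_0,\qquad4\Psi_0\Psi_4=w^2\,\Sigma_+\bar\Sigma_- ,
\end{equation}
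up to signs and complex conjugations. These depend on conventions and do not affect what follows.

\begin{lemma}\label{lem:curv}
For the standard constants, no nonzero polynomial on $\mathbb C^2=\mathbb R^4$ vanishes at $q(t,z)$ for all $(t,z)$ in an open set.
\end{lemma}
\begin{pf}
Write $a=Z_0$, $b=Z_1/t$ and $c=\cos z$. Then
\[
\psi_t/t=-bc,\qquad\psi_\pm=-tbc\mp a\sin z,\qquad\psi_{\pm\pm}=(b-2a)c\pm2tb\sin z .
\]
Both $\Sigma_0$ and $\Sigma_+\bar\Sigma_-$ are even in $\sin z$. Hence
\[
(w\Sigma_0,\;w^2\Sigma_+\bar\Sigma_-)=\Phi(t,a,b,c,w,\zeta)
\]
for a polynomial map $\Phi$. We regard $\Phi$ as defined for all real $t,a,b,c$, all $w>0$ and all $\zeta$ on the upper half circle.

We claim that the image of $\Phi$ contains an open set. At $t=0$, $w=1$,
\begin{gather*}
\Sigma_0=x_1\zeta+x_2\zeta^2,\qquad\Sigma_+\bar\Sigma_-=(3\Sigma_0+x_3\zeta)^2,\\
(x_1,x_2,x_3)=\bigl(-bc,\;a^2(1-c^2),\;(4b-2a)c\bigr).
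\end{gather*}
Every positive triple $(x_1,x_2,x_3)$ occurs: solve in turn $ac=-(x_3+4x_1)/2$, $a^2=x_2+(ac)^2$ and $b=-x_1/c$. Now $x_3\zeta$ covers the upper half plane, and for each $\zeta$ the number $\Sigma_0$ covers the open sector between $\zeta$ and $\zeta^2$. So $(\Sigma_0,x_3\zeta)$ covers an open set. The claim follows because squaring is an open map.

Next we show that $t,J_0,J_1,c,e^{2\psi},e^{-2\gamma}$ are algebraically independent. Suppose that
\[
\sum P_{ijl}(t,J_0,J_1)\,c^i\,e^{2j\psi}e^{-2l\gamma}=0
\]
on an open set. Fix $t$ with $J_0J_1\ne0$. Up to a nonzero constant, the factor multiplying $P_{ijl}$ is $c^i\exp(jJ_0c+\frac12ltJ_0J_1c^2)$. These entire functions of $c$ have distinct rates of growth as $c\to\infty$, so they are linearly independent. Thus each $P_{ijl}(t,J_0,J_1)$ vanishes on an interval, and $P_{ijl}=0$ by Siegel's theorem.

The arguments of $\Phi$ are rational in these six functions. If a polynomial $P$ vanishes on $\Phi$ along an open set of $(t,z)$, the resulting rational identity must hold for all values of the six quantities. So $P\circ\Phi=0$ on the whole domain of $\Phi$, including $t=0$ by continuity. By the claim, $P=0$.
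\end{pf}

\subsection{The coordinate transformation}

Put $\theta_0=X^1$ and $E_n=e^{i\theta_n}$ for $n=0,\dots,140$. The $140$ derivatives $\xi^\mu_m=\partial^m\xi^\mu$, with $m$ a spacetime multi-index and $0\le|m|\le3$, are Laurent polynomials in the $E_n$. Let
\begin{equation}
\mathcal D=\det\bigl(\partial\xi^\mu_m/\partial\theta_n\bigr)_{n\ge1},
\end{equation}
where $\theta_1,\dots,\theta_{140}$ are treated as independent variables at fixed $\theta_0$.

\begin{lemma}\label{lem:jac}
For every $\theta_0$, $\mathcal D\neq0$ at $\theta_1=\dots=\theta_{140}=\pi/4$.
\end{lemma}
\begin{pf}
Change coordinates to $(X^0+\sin X^1,X^1,X^2,X^3)$. At fixed $\theta_0$ this is an invertible linear substitution among the $\xi^\mu_m$. In the new coordinates the phases are affine, with gradients $\kappa_n=(\omega_n,\vec k)$, where $\vec k=(k_1,k_2,k_3)$.

The matrix has one block for each $\mu$, with entries $\kappa_n^m\cos^{(|m|+1)}(\pi/4)$. The second factor is $\pm2^{-1/2}$ and depends only on the row. It therefore suffices to show that a polynomial of degree at most $3$ vanishing at the $35$ points $\kappa_n$ of one block is zero.

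Write this polynomial as $\sum_{j=0}^3\omega^jP_j(\vec k)$, with $\deg P_j\le3-j$, and suppose that $P_i=0$ for $i>j$. Each $\vec k$ with $k_1+k_2+k_3\le3-j$ occurs with at least $j+1$ distinct frequencies, so $P_j(\vec k)=0$ at all such points. Newton's forward difference formula gives $P_j=0$. Descending from $j=3$ to $j=0$ finishes the proof.
\end{pf}

The level curves of $(\phi^0,\phi^3)$ in the initial slice are its intersections with the Gowdy orbits.

\begin{lemma}\label{lem:gauge}
For almost every point $p$ of the slice $X^0=0$, the restriction of $(\phi^0,\phi^3)$ to the slice has rank two at $p$, and the $136$ functions $\partial^m\phi^\mu$, $1\le|m|\le3$, are algebraically independent on every arc of its level curve through $p$.
\end{lemma}
\begin{pf}
We work on the covering space $\mathbb R^3$ and apply Ax's theorem twice, first on the slice and then on the curve. In both cases let
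\[
\mathbb F=\mathbb C(X^1,X^2,X^3,E_0,\dots,E_{140}).
\]
This field contains all the $\theta_n$, since $\sin X^1\in\mathbb C(E_0)$. Suppose that $\mathcal D$ is a nonzero element of $\mathbb F$. Then a derivation of $\mathbb F$ over $\mathbb C$ which annihilates $E_0$ and the $\xi^\mu_m$ also annihilates every $E_n$. In characteristic zero this implies that
\begin{equation}
\mathbb F\ \text{ is algebraic over }\ \mathbb C(X^1,X^2,X^3,E_0,\xi^\mu_m). \label{alg}
\end{equation}

{\em On the slice.} Let $\lambda=\sum_{n=0}^{140}l_n\theta_n$, with integers $l_n$ not all zero. This is an affine function plus $(\sum_{n\ge1}l_n\omega_n)\sin X^1$. The coefficient of $\sin X^1$ vanishes only if $\lambda=l_0X^1$, so $\lambda$ is never constant. The $\theta_n$ have Jacobian rank three. By Ax's theorem, $\mathbb F$ has transcendence degree at least $141+3=144$, so its $144$ generators are independent. Lemma~\ref{lem:jac} now shows that $\mathcal D\not\equiv0$ on the slice. By (\ref{alg}), the $144$ functions $X^i,E_0,\xi^\mu_m$ are independent as well.

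In particular, the six spatial components of $d\phi^0$ and $d\phi^3$ are independent over $\mathbb C(E_0)$. The nonzero 1-form $d\lambda$ has coefficients in $\mathbb C(E_0)$. Hence the analytic 3-form $d\phi^0\wedge d\phi^3\wedge d\lambda$ does not vanish identically on the slice. There are countably many $\lambda$, so at almost every $p$ all these 3-forms and $\mathcal D$ are nonzero.

{\em On the curve.} Through such a point $p$ the level set is an analytic curve, on which no $\lambda$ is constant and $\mathcal D\not\equiv0$. By Ax's theorem, the field $\mathbb F$ of the curve has transcendence degree at least $141+1=142$.

On the curve, $\xi^0$ is constant and $X^3={\rm const}-\epsilon\xi^3$. By (\ref{alg}), $\mathbb F$ is then algebraic over the field generated by $X^1$, $X^2$, $E_0$ and the $139$ functions $\xi^\mu_m$ other than $\xi^0$ itself. These are $142$ functions, so they are independent. The $\partial^m\phi^\mu$ are obtained from $136$ of them by multiplying by $\epsilon$ and adding constants.
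\end{pf}

\subsection{Proof of the theorems}

Let $L\in\mathbb R^{136}$ denote the derivatives of orders one to three of a coordinate transformation at a point. The pullback $L^*j$ of a metric 2-jet $j$ is polynomial in $L$ and linear in $j$. Those $L$ with invertible first order part form a group.

For $q=(q_1,q_2)\in\mathbb C^2$ let $W(q)$ be the Weyl tensor with $(\Psi_0,\dots,\Psi_4)=(1,0,q_1,0,q_2)$ in a fixed null frame. Define the polynomial map
\begin{equation}
\Theta(L,q)=L^*\,j^2\bigl(\eta_{\mu\nu}-\tfrac13W(q)_{\mu\rho\nu\sigma}x^\rho x^\sigma\bigr)\big|_{x=0}.
\end{equation}
A boost and a spin bring any Weyl tensor with $\Psi_1=\Psi_3=0$ and $\Psi_0\ne0$ to the form $W(\Psi_2,\Psi_0\Psi_4)$. Every tensor of Petrov type I has such a frame~\cite{Stephani}. Passing to Riemann normal coordinates gives two facts.
\begin{itemize}
\item[(i)] The image of $\Theta$ contains the vacuum jets of type I, which are open and dense in $\V$.
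\item[(ii)] Wherever $\Psi_0\neq0$, we have $j^2g_0=\Theta(L_0,q(t,z))$ for an invertible $L_0$. Locally, $L_0$ can be chosen continuously in the point and the parameters.
\end{itemize}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Let a polynomial $P$ vanish on $j^2g_*$ over an open subset $O$ of the slice. Take $p\in O$ as in Lemma~\ref{lem:gauge}. Along the level curve through $p$, the jet $j^2g_0$ at $\phi(X)$ is constant, because it depends only on $t$ and $z$. So the fixed polynomial $L\mapsto P(L^*j^2g_0(\phi(p)))$ vanishes when evaluated on $136$ algebraically independent functions. It is therefore zero.

Such points $p$ are dense in $O$, and $(\phi^0,\phi^3)$ is a submersion near each of them. By continuity,
\[
P\bigl(L^*j^2g_0(t,z)\bigr)=0
\]
for all $L$ and all $(t,z)$ in some open set. By Lemma~\ref{lem:curv} we can shrink this set so that $\Psi_0\Psi_4\neq0$ on it. Then (ii) and the group property give $P(\Theta(L,q(t,z)))=0$ for all invertible $L$, and hence for all $L$.

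For each fixed $L$, Lemma~\ref{lem:curv} now yields $P(\Theta(L,\cdot))=0$. By (i), $P$ vanishes on $\V$. Lemma~\ref{lem:poly} completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:random}]
Fix a point $X$ of the slice. The value $\Res(j^2g_*(X))$ is an analytic function on $\mathcal P$. Its zero set has measure zero unless it vanishes identically, so suppose that it does.

By Lemma~\ref{lem:jac} and analyticity, $\mathcal D\ne0$ for a dense set of phases. Varying the phases therefore moves $\phi(X)$ and $L$ together through an open subset of $\mathbb R^{140}$. Thus $\Res(L^*j^2g_0(t,z))=0$ for $(L,t,z,A,B,\psi_0,\gamma_0)$ in an open set.

The map $(t,z,A,B,\psi_0,\gamma_0)\mapsto(t,a,b,c,w,\zeta)$ has rank six where $\sin z\ne0$, because the Wronskian of $J_0$ and $Y_0$ is nonzero. The image of $\Phi$ has interior points, so by Sard's theorem and analyticity $\Phi$ has rank four on a dense open set. We can therefore choose the point and the parameters as continuous functions of $q$ on some open subset of $\mathbb C^2$, with $q_2\neq0$. By (ii), $\Res\circ\Theta$ vanishes on an open subset of $\mathbb R^{136}\times\mathbb C^2$.

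By (i) and Sard's theorem, the polynomial map $\Theta$ has rank $140$ somewhere, and hence on a dense open set. So $\Res$ vanishes on an open subset of the connected manifold $\V$. This contradicts $\Res\not\equiv0$.
\end{pf}

\subsection{Third derivatives}

Formulations which evolve the curvature itself have residuals depending on the 3-jet. The restriction to 2-jets in Theorem~\ref{thm:main} cannot be removed for any background with a symmetry.

\begin{proposition}
There is a nonzero algebraic function of the vacuum 3-jet which vanishes on every spacetime with a nontrivial Killing vector.
\end{proposition}
\begin{pf}
Take the Jacobian determinant of $(\Re\I,\Im\I,\Re\J,\Im\J)$ with respect to $X^\mu$. It vanishes wherever a Killing vector is nonzero, and hence everywhere by continuity.

In a vacuum 3-jet the Weyl spinor $\Psi_{ABCD}$ is arbitrary, and so is $\nabla_{AA'}\Psi_{BCDE}$ apart from total symmetry in its unprimed indices~\cite{Penrose}. The gradients of $\I$ and $\J$ are proportional to the contractions of this derivative with $\Psi^{BCDE}$ and with its Hessian $N^{BCDE}=\Psi^{(BC}{}_{FG}\Psi^{DE)FG}$. The two gradients can be prescribed freely unless
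\[
o^{(A}\Psi^{BCDE)}+\iota^{(A}N^{BCDE)}=0
\]
for spinors $o,\iota$ not both zero. View $\Psi$ and $N$ as binary quartics. For $\Psi=u^4+v^4$ we have $N\propto u^2v^2$. These are coprime, so no such relation with linear coefficients exists. The determinant is therefore nonzero for some vacuum 3-jet.
\end{pf}

\section{Discussion}
\label{sec:disc}

We have given a periodic vacuum metric which, on its own, certifies the continuum equations of any algebraic code. As a consistency check it is exhaustive for this class, and with one member it is minimal. It detects the transposition (\ref{bug}), along with every other algebraic error that the AwA suite misses. Its main cost is the three-dimensional grid, which Proposition~\ref{prop:inc} shows to be unavoidable, and this is offset by the short run time.

Theorem~\ref{thm:main} concerns the limit $\Delta\to0$, but it has a finite counterpart. Suppose the residual lies in a known $M$-dimensional space of algebraic functions, as when only the coefficients of a list of terms are in doubt. The restrictions of a basis to the initial slice are linearly independent, so their values at some $M$ points form an invertible matrix. This persists under small displacements of the points. Hence there is a constant $C>0$ such that, on every sufficiently fine grid, $\max|\Res(j^2g_*)|\ge C\|\Res\|$ for all $\Res$ in that space. We have not estimated $C$. The amplitudes and frequencies in (\ref{theta}) and (\ref{gstar}) were chosen to make the proofs simple, and their sensitivity in floating point arithmetic remains to be measured.

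Some errors lie outside the scope of the test. A wrong multiple of a constraint, such as an incorrect damping term, vanishes on every exact solution and affects only stability. Matter couplings and boundary conditions are not exercised. For curvature-based formulations, a complete test requires a spacetime with no Killing vector, and we do not know of a suitable one in closed form on the 3-torus.

These results suggest running $g_*$ first, to establish that a code approximates the right equations, and then using the long AwA runs to judge how well it approximates them.

\begin{thebibliography}{99}
\bibitem{AwA1} M. Alcubierre {\it et al.}, {\em Toward standard testbeds for numerical relativity}, Class. Quantum Grav. {\bf 21}, 589 (2004), gr-qc/0305023.
\bibitem{AwA2} M. C. Babiuc {\it et al.}, {\em Implementation of standard testbeds for numerical relativity}, Class. Quantum Grav. {\bf 25}, 125012 (2008), arXiv:0709.3559.
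\bibitem{Daverio} D. Daverio, Y. Dirian and E. Mitsou, {\em Apples with Apples comparison of 3+1 conformal numerical relativity schemes}, arXiv:1810.12346.
\bibitem{Carretero} J. A. Carretero {\it et al.}, {\em Towards solving General Relativity with Physics-Informed Neural Networks}, arXiv:2609.38331.
\bibitem{Stephani} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, {\em Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003).
\bibitem{Vulcanov} D. N. Vulcanov and M. Alcubierre, {\em Testing the Cactus code on exact solutions of the Einstein field equations}, gr-qc/0110031.
\bibitem{Ruchlin} I. Ruchlin, Z. B. Etienne and T. W. Baumgarte, {\em SENR/NRPy+: Numerical relativity in singular curvilinear coordinate systems}, Phys. Rev. D {\bf 97}, 064036 (2018), arXiv:1712.07658.
\bibitem{Roache} P. J. Roache, {\em Code verification by the method of manufactured solutions}, J. Fluids Eng. {\bf 124}, 4 (2002).
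\bibitem{Scholl} P. Scholl, A. Bacho, H. Boche and G. Kutyniok, {\em Symbolic recovery of differential equations: the identifiability problem}, arXiv:2210.08342.
\bibitem{Boulle} N. Boull\'e, D. Halikias, S. E. Otto and A. Townsend, {\em One-shot identification of analytic systems}, arXiv:2611.30470.
\bibitem{Halilsoy} M. Halilsoy, {\em Cross-polarized cylindrical gravitational waves of Einstein and Rosen}, Nuovo Cimento B {\bf 102}, 563 (1988).
\bibitem{Glod} K. G{\l}\'od, S. Sikora and S. J. Szybka, {\em Example of cross-polarized standing gravitational waves}, arXiv:2106.05829.
\bibitem{Siegel} C. L. Siegel, {\em \"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss., Phys.-Math. Kl., no.~1 (1929); {\em Transcendental Numbers} (Princeton University Press, 1949), Chapter II.
\bibitem{Ax} J. Ax, {\em On Schanuel's conjectures}, Ann. of Math. {\bf 93}, 252 (1971).
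\bibitem{Griffiths} J. B. Griffiths, {\em Colliding Plane Waves in General Relativity} (Oxford University Press, 1991).
\bibitem{Penrose} R. Penrose, {\em A spinor approach to general relativity}, Ann. Phys. (N.Y.) {\bf 10}, 171 (1960).
\end{thebibliography}

\end{document}
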